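\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\proj}[1]{| #1\rangle\!\langle #1 |}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Many-Copy Bell Inequalities and The Separability Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bipartite state is separable exactly when it has a local hidden variable theory in which both parties respond as quantum systems would. We ask whether this restriction on the responses can be dropped when the parties measure many copies. Many-copy Bell violations are known for all distillable states. We prove them for the strictly larger class of states that fail the realignment test after local filtering of some number of copies. This class contains bound entangled states built from unextendible product bases. For arbitrary states we prove that three statements are equivalent: every entangled state is nonlocal on many copies, even if the hidden variable theory may send any fixed number of bits per copy from one party to the other; every channel whose tensor powers annihilate entanglement is entanglement breaking; and every map whose tensor powers are all positive is completely positive or completely copositive. An entangled state with only local tensor powers can therefore exist only if the last statement, which remains open, is false.
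\end{abstract}

\maketitle

\noindent PACS: 03.65.Ud, 03.67.-a \\
\noindent Keywords: Bell Inequalities, Bound Entanglement, Positive Maps

\section{Introduction}

Entanglement is a property of a density matrix. Nonlocality is a property of observed statistics, namely that no local hidden variable theory reproduces them \cite{bell}. The difference matters in information processing, since local statistics can be generated from shared random bits alone. Werner and Barrett showed that some entangled states are local for every measurement on a single copy \cite{werner,barrett}.

Terhal \cite{terhal} identified the assumption that separates the two notions. She proved that a state is separable if and only if it has a {\em restricted} local hidden variable theory, in which each value of the variable assigns to each party the outcome probabilities of some quantum state. She also asked when an entanglement witness yields a Bell inequality without this restriction. As test cases she proposed the states with positive partial transpose (PPT) that come from unextendible product bases.

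On one copy the restriction cannot be removed, but on many copies it might be unnecessary. Palazuelos found local states with nonlocal tensor powers \cite{palazuelos}, and many-copy nonlocality was then proved for all states useful for teleportation \cite{cabv}. The strongest general result, due independently to Zhang, Wang and Chen \cite{zwc} and to Barizien {\em et al.} \cite{bbds}, covers every distillable state. Both papers leave the bound entangled case open. Particular PPT states are known to be nonlocal \cite{vb}, and every entangled state shows some nonlocality when auxiliary states or quantum inputs are supplied \cite{mld,buscemi}. We allow no such additions.

In this paper we first extend the theorem of Refs.~\cite{zwc,bbds} to bound entanglement, by turning every violation of the realignment criterion into a many-copy Bell violation (Theorem~\ref{threal}). We then show that entanglement swapping among copies of a state can be converted into an ordinary two-party test (Theorem~\ref{thswap}). This leads to our main result, Theorem~\ref{thmain}: a robust form of the statement that all entangled states are nonlocal on many copies is equivalent to the absence of nontrivial tensor-stable positive maps. We do not decide whether such maps exist.

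\section{The Separability Criterion}

All physical systems are finite dimensional. We write $M_d$ for the $d\times d$ matrices, $T$ for transposition and $\|\cdot\|_2$ for the Hilbert-Schmidt norm. A positive operator on $k$ systems is separable if it is a sum of $k$-fold tensor products of positive operators, and entangled otherwise.

\begin{lem}\cite{horo}
A positive operator $\omega$ on $k$ systems is entangled if and only if there is a Hermitian ${\rm H}$ that is nonnegative on all product states and has $\Tr {\rm H}\,\omega<0$. For $k=2$ this holds if and only if $({\rm id}\otimes{\cal W})(\omega)\not\geq0$ for some positive map ${\cal W}$.
\label{lemwit}
\end{lem}

One family of witnesses comes from the realignment norm \cite{chenwu,rudolph},
\begin{equation}
r(\tau)=\min\Big\{\sum_j\|X_j\|_2\|Y_j\|_2\;:\;\tau=\sum_jX_j\otimes Y_j\Big\}.
\end{equation}
This norm is the sum of the operator Schmidt coefficients of $\tau$, so $r(\tau^{\otimes n})=r(\tau)^n$. Separable states have $r\leq1$.

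A linear map ${\cal P}$ between matrix algebras is {\em tensor-stable positive} if ${\cal P}^{\otimes k}$ is positive for every $k$. It is {\em trivial} if ${\cal P}$ or $T\circ{\cal P}$ is completely positive. M\"uller-Hermes, Reeb and Wolf \cite{mrw} proved that every tensor-stable positive map with domain $M_2$ is trivial. They also proved that a nontrivial one would imply bound entanglement with negative partial transpose. Such bound entanglement has since been found \cite{faisal}, but the existence of the maps is still open \cite{dbh}.

For a state $\rho$ on ${\cal H}_A\otimes{\cal H}_B$ we define
\begin{equation}
\Lambda_\rho(M)=\Tr_A[(M\otimes\one)\rho].
\end{equation}
When Alice obtains the effect $M$ on $k$ copies, Bob's $k$ systems are left in the unnormalized state $\Lambda_\rho^{\otimes k}(M)$. We call $\rho$ {\em annihilating} if this operator is separable for every $k$ and every $M\geq0$. The map $\Lambda_\rho\circ T$ has Choi matrix $\rho$. Thus this is the notion of entanglement annihilation of Ref.~\cite{mz}, imposed on all tensor powers, and $\rho$ is separable exactly when the map is entanglement breaking.

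\begin{lem}\cite{mrw}
If $\rho$ is entangled and annihilating, there is a nontrivial tensor-stable positive map whose domain is the algebra of operators on ${\cal H}_A$.
\label{lemea}
\end{lem}

{\em Proof} Take ${\cal W}$ from Lemma~\ref{lemwit}. The map ${\cal P}={\cal W}\circ\Lambda_\rho\circ T$ has Choi matrix $({\rm id}\otimes{\cal W})(\rho)$, so it is not completely positive. Both ${\cal P}\oplus(T\circ{\cal P})$ and its composition with $T$ contain ${\cal P}$ as a block, so neither is completely positive. The $k$th tensor power of ${\cal P}\oplus(T\circ{\cal P})$ is positive, because it applies the positive map ${\cal W}\oplus(T\circ{\cal W})$ to each factor of a separable operator. $\Box$

\section{Bell Inequalities}

Let Alice and Bob choose from finite lists of measurements $\{A_{a|x}\}$ and $\{B_{b|y}\}$. A local hidden variable theory {\em with $c$ bits} is a decomposition
\begin{equation}
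\Tr[(A_{a|x}\otimes B_{b|y})\rho]=\sum_\lambda q(\lambda)\sum_{z\in\{0,1\}^c}P_A(a,z|x,\lambda)\,P_B(b|y,\lambda,z),
\label{model}
\end{equation}
in which $z$ is a message from Alice to Bob. Let $C(\rho)$ be the least $c$, possibly infinite, for which all finite lists have such a theory. Then $\rho$ violates a Bell inequality exactly when $C(\rho)>0$. The cost $C(\rho^{\otimes n})$ does not decrease with $n$, and it vanishes for separable $\rho$.

By a local filter we mean a completely positive map that does not increase the trace.

\begin{theo}
Suppose that local filters give $({\cal A}\otimes{\cal B})(\rho^{\otimes k})=p\,\tau$, where $p>0$ and $\tau$ is a state on $\mathbb{C}^d\otimes\mathbb{C}^d$ with $d\geq2$. Then for every $n\geq1$
\begin{equation}
C(\rho^{\otimes kn})\ln2\;\geq\;\frac17\,r(\tau)^{n/2}-n\ln\frac{d^2}{p}-2 .
\label{realbound}
\end{equation}
In particular, if $r(\tau)>1$, some tensor power of $\rho$ violates a Bell inequality.
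\label{threal}
\end{theo}

No outcomes are discarded in the Bell test. As in Ref.~\cite{zwc}, the success probability of the filters enters the inequality. The estimate behind it is of the hypercontractive type used in communication complexity \cite{gkkrw}.

{\em Proof} The idea is to apply state tomography to an arbitrary response function. The result need not be a quantum state, but its Hilbert-Schmidt norm exceeds its trace by at most a logarithmic factor. That norm is all the realignment criterion uses, and the factor is negligible on many copies.

Put $D=d^n$, and for a unit vector $x\in\mathbb{C}^D$ let $\hat x=(D+1)\proj{x}-\one$. For uniformly distributed $x$ the second moments of the sphere give
\begin{equation}
\E_x\,\bra{x}X\ket{x}\,\hat x=X/D .
\label{recon}
\end{equation}
We claim that for Hermitian $X$ with $\|X\|_2=1$ and every $s\geq1$
\begin{equation}
\big(\E_x|\Tr X\hat x|^s\big)^{1/s}\leq4s .
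\label{moment}
\end{equation}
Let $X_0$ be the traceless part of $X$, with eigenvalues $\xi_j$, so that $\Tr X\hat x=(D+1)\bra{x}X_0\ket{x}+\Tr X/D$. Write $x=g/|g|$ for a standard complex Gaussian vector $g$. Then $D\bra{x}X_0\ket{x}$ is the conditional expectation, given $x$, of
\begin{equation}
S=\bra{g}X_0\ket{g}=\sum_j\xi_j(e_j-1),
\end{equation}
where the $e_j$ are independent exponential variables of mean one. We have $\sum_j\xi_j^2\leq1$, and $e^{-u}/(1-u)\leq e^{u^2}$ for $|u|\leq1/2$. Hence $\E\,e^{|S|/2}\leq2e^{1/4}<e$. Since $|S|^s\leq(2s/e)^se^{|S|/2}$, it follows that $(\E|S|^s)^{1/s}\leq2s$. By Jensen's inequality the left side of Eq.~(\ref{moment}) is at most $\frac32\cdot2s+1\leq4s$.

Now suppose that $c=C(\rho^{\otimes kn})$ is finite. Put $L=c\ln2+n\ln(d^2/p)$ and let $s$ be the even integer with $L\leq s<L+2$. By Carath\'eodory's theorem, some finitely supported distribution of unit vectors has the same average of $\proj{x}^{\otimes s}$ as the uniform one. We use it from now on. Equations~(\ref{recon}) and (\ref{moment}) remain true for this $s$.

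On setting $x$, Alice applies ${\cal A}^{\otimes n}$ and tests for $\proj{x}$. She answers $1$ if both steps succeed and $0$ otherwise. Bob does the same with ${\cal B}$ and $y$. Both answer $1$ with probability $P(x,y)=p^n\bra{x,y}\tau^{\otimes n}\ket{x,y}$. For independent settings,
\begin{equation}
\bar P:=\E\,P(x,y)=\frac{p^n}{D^2},\qquad
\E\,P(x,y)\,\hat x\otimes\hat y=\bar P\,\tau^{\otimes n}.
\label{quantum}
\end{equation}

By Eq.~(\ref{model}), $P(x,y)=\sum_jw_jf_j(x)g_j(y)$, where $0\leq f_j,g_j\leq1$, $w_j\geq0$ and $\sum_jw_j=2^c$. H\"older's inequality and Eq.~(\ref{moment}) give $\|\E f_j\hat x\|_2\leq4s(\E f_j)^{1-1/s}$, and likewise for $g_j$. A second use of H\"older's inequality gives
\begin{equation}
r\big(\E\,P(x,y)\,\hat x\otimes\hat y\big)
\leq16s^2\sum_jw_j(\E f_j\,\E g_j)^{1-1/s}
\leq16s^2\,\bar P\,(2^c/\bar P)^{1/s}.
\label{bellineq}
\end{equation}
Since $2^c/\bar P=e^L$, Eq.~(\ref{quantum}) yields $r(\tau)^n\leq16e(L+2)^2$. As $16e<49$, this implies Eq.~(\ref{realbound}). $\Box$

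Theorem~\ref{threal} covers every distillable state. Copies of such a state can be filtered to two qubits whose overlap with a Bell state $\ket{\Phi}$ exceeds $1/2$ \cite{horo98}. Moreover $r(\tau)\geq2\bra{\Phi}\tau\ket{\Phi}$, because $2|\bra{\Phi}X\otimes Y\ket{\Phi}|\leq\|X\|_2\|Y\|_2$.

To see that it covers more, we take the Pyramid unextendible product basis \cite{upb}, which realignment is known to detect \cite{chenwu}. Let $\pi_j$, with $j$ taken modulo $5$, project on unit vectors $v_j\in\mathbb{R}^3$ with $v_j\cdot v_{j+1}=(\sqrt5-1)/2$ and $v_j\cdot v_{j+2}=0$. The associated PPT state is
\begin{equation}
\rho=\frac14\Big(\one\otimes\one-\sum_j\pi_j\otimes\pi_{2j}\Big)
=\frac14\Big(\one\otimes\one-\sum_m\tilde\pi_m\otimes\tilde\pi_{2m}\Big),
\end{equation}
where $\tilde\pi_m$ is the unitary discrete Fourier transform of $\pi_j$. The $\tilde\pi_m$ are orthogonal. Their squared norms are $4-\sqrt5$, $\sqrt5-1$ and $(3-\sqrt5)/2$ for $m=0,\pm1,\pm2$ respectively. All are traceless except $\tilde\pi_0$, whose trace is $\sqrt5$. Each term with $m\neq0$ therefore contributes $(2\sqrt5-4)^{1/2}$ to $4r(\rho)$, and $\one\otimes\one-\tilde\pi_0\otimes\tilde\pi_0$ contributes $[(7-\sqrt5)^2-20]^{1/2}$. Thus
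\begin{equation}
r(\rho)=\sqrt{2\sqrt5-4}+\tfrac14\sqrt{34-14\sqrt5}>1.09 .
\end{equation}
With $k=p=1$, $d=3$ and $n=200$, the right side of Eq.~(\ref{realbound}) is positive. So $200$ copies of this bound entangled state violate a Bell inequality.

\section{Restricted Local Hidden Variables}

The restriction of Ref.~\cite{terhal} can be imposed on one party only. Define $C_r(\rho)$ like $C(\rho)$, with the added demand that
\begin{equation}
P_B(b|y,\lambda,z)=\Tr B_{b|y}\,\omega_{\lambda,z}
\end{equation}
for some states $\omega_{\lambda,z}$ on Bob's space. Clearly $C\leq C_r$, and $C_r(\rho)>0$ means that Alice can steer Bob \cite{wjd}. On many copies, $\omega_{\lambda,z}$ may be entangled across Bob's systems.

Entanglement swapping can reveal nonlocality when Bob's systems are held by separate parties \cite{sende,casa}. The next theorem shows that they need not be separated.

\begin{theo}
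Let $M\geq0$ act on ${\cal H}_A^{\otimes k}$ and put $\omega=\Lambda_\rho^{\otimes k}(M)$.

(i) If $\omega$ is entangled, then $C_r(\rho^{\otimes n})=\Omega(n\log n)$.

(ii) If $\omega$, normalized, violates a $k$-party Bell inequality, then $C(\rho^{\otimes n})=\Omega(n\log n)$.
\label{thswap}
\end{theo}

{\em Proof} Alice will group her systems at random, as in the hidden matching problem \cite{bjk}, while Bob measures his one at a time. By monogamy, in the form used in symmetric extension tests \cite{dps}, a fixed strategy for Bob can look nonclassical on only a small fraction of the possible groups. The message must then carry much information about the grouping.

We scale $M$ so that $M\leq\one$, and let $a\in\{1,0\}$ be the outcome of $\{M,\one-M\}$. In each case we choose a compact convex set ${\cal K}$, a $k$-linear form $h$ that is nonnegative on ${\cal K}^k$, and a single-copy experiment for Bob that returns a vector $v$ from a finite set.

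In case (i), ${\cal K}$ is the set of states on ${\cal H}_B$, and $h(X_1,\ldots,X_k)=\Tr{\rm H}(X_1\otimes\cdots\otimes X_k)$ for a witness ${\rm H}$ of $\omega$. Bob measures an informationally complete POVM $\{N_b\}$ and returns $v=D_b$, where the Hermitian $D_b$ satisfy $\sum_b\Tr(N_bX)D_b=X$ for all $X$.

In case (ii), we merge the measurements of the $k$ parties into one list of length $J$, and ${\cal K}$ is the set of conditional distributions $p(b|y)$. The correlations of $\omega$ lie outside the cone generated by products of elements of ${\cal K}$. Farkas' lemma gives an $h$ that is negative on them. Bob picks $y$ uniformly, obtains $b$, and returns $J$ times the basis vector labelled $(y,b)$.

In both cases quantum mechanics predicts, on $k$ copies,
\begin{equation}
\E\,[a\,h(v_1,\ldots,v_k)]=-2\epsilon<0 .
\label{neg}
\end{equation}
Let $h_{\max}$ be the largest possible value of $|h(v_1,\ldots,v_k)|$.

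We arrange $n=km$ copies in $k$ columns of length $m$. Alice's setting is a uniformly random list of permutations $(\sigma_1,\ldots,\sigma_k)$ of $\{1,\ldots,m\}$. Her $j$th group takes copy $\sigma_l(j)$ from column $l$. She measures $\{M,\one-M\}$ on every group. Bob runs his experiment on every copy. Suppose that a theory with $c$ bits, restricted in case (i), reproduces the statistics.

Fix $(\lambda,z)$, and let $\bar v$ be the average of the vectors from any $K$ given copies. We claim that
\begin{equation}
\E\,{\rm dist}(\bar v,{\cal K})=O(K^{-1/2}),
\label{near}
\end{equation}
with a constant independent of $m$ and of the theory. In case (i), the expectation of each vector given the earlier outcomes is a conditional reduced state of $\omega_{\lambda,z}$. So $\bar v$ differs from an average of states by an average of $K$ bounded martingale differences, which proves the claim. In case (ii), $\bar v(y,b)=J\nu(y)\nu(b|y)$, where $\nu$ is the empirical distribution. Its $\ell_1$ distance from $\nu(b|y)\in{\cal K}$ is $\sum_y|J\nu(y)-1|$. This depends only on Bob's independent settings and has mean at most $J\sqrt{J/K}$.

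For a tuple ${\bf i}$ containing one copy from each column, let $\bar h({\bf i})$ be the expectation of $h$ on their vectors, given $(\lambda,z)$. Call ${\bf i}$ {\em bad} if $\bar h({\bf i})<-\epsilon$. Consider a box $U_1\times\cdots\times U_k$, with $K$ copies from each column. By multilinearity the average of $\bar h$ over the box is $\E\,h(\bar v_1,\ldots,\bar v_k)$, which is at least $-O(K^{-1/2})$ by Eq.~(\ref{near}). We can therefore fix $K$, independently of $m$, so that no box consists of bad tuples only.

Erd\H{o}s \cite{erdos} proved that for large $n$, a $k$-uniform hypergraph with $n$ vertices and at least $n^{k-\theta}$ edges, where $\theta=K^{1-k}$, contains $k$ disjoint sets of size $K$ all of whose transversals are edges. For the hypergraph of bad tuples, each of these sets would lie in one column, and they would form a box. Hence there are fewer than $(km)^{k-\theta}$ bad tuples.

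Given $(\lambda,z)$, Bob's data are independent of Alice's setting and outcomes. Equation~(\ref{neg}) then implies that each of her groups is bad with probability at least $2\eta:=\epsilon/h_{\max}\leq1/2$. So with probability at least $\eta$, at least $u=\lceil\eta m\rceil$ groups are bad.

On the other hand, her setting is independent of $\lambda$. Fix $\lambda$, a string $z$ and $u$ group indices, and reveal these groups one at a time. For $m\geq4$, each is uniform on at least $(m/2)^k$ tuples. A union bound over the strings and the sets of indices gives
\begin{equation}
\eta\leq2^{c+m}\big[(2k)^km^{-\theta}\big]^{u}.
\end{equation}
Thus $c\geq\eta\theta\,m\log_2m-O(m)$. Other values of $n$ follow by monotonicity. $\Box$

Suppose that Alice holds a qubit. Then no entangled $\rho$ is annihilating, by Lemma~\ref{lemea} and the triviality of tensor-stable positive maps on $M_2$. So a state on $\mathbb{C}^2\otimes\mathbb{C}^d$ is separable if and only if $C_r(\rho^{\otimes n})=0$ for all $n$. For these states, which include PPT entangled ones when $d\geq4$ \cite{pawel}, the restriction on Alice can be removed outright.

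\section{Unrestricted Local Hidden Variables}

We now remove both restrictions, in all dimensions. The implication from (a) to (b) below is Lemma~\ref{lemea}. The other implications are new.

\begin{theo}
The following statements are equivalent.

(a) Every tensor-stable positive map is trivial.

(b) Every annihilating state is separable.

(c) Every entangled state has $C(\rho^{\otimes n})=\Omega(n\log n)$.

\noindent If they hold, a state is separable if and only if none of its tensor powers violates a Bell inequality. If they fail, some entangled Werner state has $C(\rho^{\otimes n})\leq C_r(\rho^{\otimes n})=O(n)$.
\label{thmain}
\end{theo}

{\em Proof that (a) implies (c)} We use Theorem~\ref{thswap} once from each side. The first use produces a steering inequality. From it we build a map that would be tensor-stable positive if swapping never produced nonlocality.

Let $\rho$ be entangled. Apply Lemma~\ref{lemea} and Theorem~\ref{thswap}(i) with the parties exchanged. They show that Bob can steer Alice with some power $\rho'=\rho^{\otimes n}$. Thus for a finite list of his measurements, the operators $\chi_{b|y}=\Tr_B[(\one\otimes B_{b|y})\rho']$ are not of the form $\sum_f\delta_{b,f(y)}\,\omega_f$, with $f$ ranging over functions and $\omega_f\geq0$. Families of that form make up a closed convex cone. Separating $\chi$ from it gives Hermitian operators $F_{b|y}$ with
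\begin{equation}
\sum_yF_{f(y)|y}\geq0\quad\mbox{for all }f,\qquad\quad\sum_{b,y}\Tr F_{b|y}\,\chi_{b|y}<0 .
\label{steer}
\end{equation}
Put $\tilde F_{b|y}=F_{b|y}\oplus F_{b|y}^T$ and
\begin{equation}
{\cal P}(X)=\sum_{b,y}\Tr(X\chi_{b|y})\,\tilde F_{b|y}.
\end{equation}
The first block of ${\cal P}$ has Choi matrix $\sum\chi_{b|y}^T\otimes F_{b|y}$. By Eq.~(\ref{steer}) its expectation in $\sum_i\ket{i,i}$ is negative. Hence neither ${\cal P}$ nor $T\circ{\cal P}$ is completely positive. By (a) there are $k$ and $M\geq0$ for which
\begin{equation}
{\cal P}^{\otimes k}(M)=\sum_{{\bf b},{\bf y}}p({\bf b}|{\bf y})\bigotimes_{l=1}^k\tilde F_{b_l|y_l},
\qquad
p({\bf b}|{\bf y})=\Tr\Big[\Lambda_{\rho'}^{\otimes k}(M)\bigotimes_{l=1}^kB_{b_l|y_l}\Big],
\end{equation}
is not positive. If $p$ were a nonnegative combination of local deterministic strategies $(f_1,\ldots,f_k)$, this operator would be a nonnegative combination of the positive operators $\bigotimes_l\sum_y\tilde F_{f_l(y)|y}$. So $p$ violates a $k$-party Bell inequality. Theorem~\ref{thswap}(ii) applied to $\rho'$ gives (c). $\Box$

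{\em Proof that (b) and (c) fail if (a) fails} We write a Werner state as the expectation of a product of two commuting maps. The tensor powers of the first are positive on Alice's effects, and those of the second are positive on Bob's witnesses. The maps act on the full Fock space of free probability \cite{vdn}, and the construction is modelled on the row and column decompositions of free operators in Ref.~\cite{hp}.

Let ${\cal P}$ be a nontrivial tensor-stable positive map with domain $M_{d_0}$. Let ${\cal T}$ consist of the limits of sums of maps $\Theta\circ{\cal P}\circ\Theta'$, with $\Theta$ and $\Theta'$ completely positive. Every tensor product of members of ${\cal T}$ is positive. Since ${\cal P}(\one)\neq0$, the class contains every measure-and-prepare map $X\mapsto\sum_j\Tr(A_jX)B_j$ with $A_j,B_j\geq0$.

We first claim that for some $\delta>0$, {\em independent of} $d\geq d_0$, the map
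\begin{equation}
{\cal R}_\delta(X)=(\Tr X)\one-\delta X
\end{equation}
on $M_d$ and the map $T\circ{\cal R}_\delta$ both belong to ${\cal T}$. This combines the twirling argument of Ref.~\cite{mrw} with an embedding, as is done for states in Ref.~\cite{faisal}.

The Choi matrix of ${\cal P}$ is negative on some vector $\sum_i\ket{i}\otimes K\ket{i}$. So ${\cal P}_1(X)=K^\dagger{\cal P}(X)K$ has trace $-u<0$ as a linear operator on $M_{d_0}$, and $w=\Tr{\cal P}_1(\one)>0$. Let ${\cal P}_1$ act on a corner of $M_d$, and average $U^\dagger{\cal P}_1(UXU^\dagger)U$ over the unitary group of $\mathbb{C}^d$. The result lies in ${\cal T}$ and has the form $c_1(\Tr X)\one-c_2X$. Both $u$ and $w$ are preserved, so $c_1d-c_2d^2=-u$ and $c_1d^2-c_2d=w$. Hence $c_1>0$ and
\begin{equation}
\frac{c_2}{c_1}=\frac{w+ud}{u+wd}\geq\min\Big(\frac uw,\frac wu\Big).
\end{equation}
Adding a multiple of $(\Tr X)\one$ gives every smaller positive ratio. The same argument for $T\circ{\cal P}$, whose class is $T\circ{\cal T}$, completes the claim.

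Next we view $M_d$ as a Hilbert space ${\cal V}\cong\mathbb{C}^d\otimes\mathbb{C}^d$. For real $\kappa$ and Hermitian $X$ we define an operator on $\mathbb{C}\oplus{\cal V}$,
\begin{equation}
{\cal S}_\kappa(X)=\begin{pmatrix}\Tr X&\kappa\bra{X}\\ \kappa\ket{X}&(\Tr X)\one\end{pmatrix},
\end{equation}
and extend linearly. Let $g\in\mathbb{C}^d$ be a standard complex Gaussian vector and $G=\proj{g}-\one\in{\cal V}$. Wick's formula gives $\E\bra{g}X\ket{g}=\Tr X$, $\E\bra{g}X\ket{g}\,G=X$ and
\begin{equation}
\E\,\bra{g}X\ket{g}\,\proj{G}=(\Tr X)\one+X\otimes\one+\one\otimes X^T .
\end{equation}
Therefore, whenever $\kappa^2=\gamma/(2+\gamma)$,
\begin{equation}
{\cal S}_\kappa(X)=\E\,\bra{g}X\ket{g}\,\proj{1\oplus\kappa G}
\;+\;0\oplus\frac{1-\kappa^2}{2}\Big[{\cal R}_\gamma(X)\otimes\one+\one\otimes{\cal R}_\gamma(X)^T\Big].
\end{equation}
The first term is a measure-and-prepare map. Taking $\gamma=\delta$ shows that ${\cal S}_\kappa\in{\cal T}$ for $\kappa=\sqrt{\delta/(2+\delta)}$. For $\gamma=1/d$ we have, with $x$ uniform on the unit sphere,
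\begin{equation}
{\cal R}_{1/d}(X)=(d+1)\,\E_x\bra{x}X\ket{x}\,(\one-\proj{x}).
\end{equation}
So ${\cal S}_{-\kappa'}$ is a measure-and-prepare map for $\kappa'=1/\sqrt{2d+1}$. It follows that
\begin{equation}
{\cal S}_\kappa^{\otimes k}(M)\geq0,\qquad{\cal S}_{-\kappa'}^{\otimes k}({\rm H})\geq0
\label{twopos}
\end{equation}
for every $M\geq0$ and every ${\rm H}$ that is nonnegative on product states.

Let ${\cal F}=\bigoplus_{j\geq0}{\cal V}^{\otimes j}$, with vacuum $\Omega$. The bounded operators $\ell(X)\xi=X\otimes\xi$ and $\ell'(X)\xi=\xi\otimes X$ add a factor on the left and on the right. For Hermitian $X$ and $Y$ put
\begin{equation}
\alpha(X)=2(\Tr X)\one+\kappa\,[\ell(X)+\ell(X)^\dagger],\qquad
\beta(Y)=2(\Tr Y)\one-\kappa'[\ell'(Y)+\ell'(Y)^\dagger].
\end{equation}
Let $Q:{\cal F}\to{\cal V}\otimes{\cal F}$ annihilate $\Omega$ and split off the first factor of every other tensor. Let $V\xi=\xi\oplus Q\xi$. Since $Q^\dagger Q=\one-\proj{\Omega}$,
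\begin{equation}
\alpha(X)=V^\dagger[{\cal S}_\kappa(X)\otimes\one]V+(\Tr X)\proj{\Omega}.
\end{equation}
As $\Tr X$ is the corner entry of ${\cal S}_\kappa(X)$, the map $\alpha$ is ${\cal S}_\kappa$ followed by a completely positive map. Splitting off the last factor shows the same for $\beta$ and ${\cal S}_{-\kappa'}$. By Eq.~(\ref{twopos}), $\alpha^{\otimes k}(M)$ and $\beta^{\otimes k}({\rm H})$ are positive.

These two operators commute. Indeed $[\ell(X),\ell'(Y)]=0$, while for Hermitian $X$ and $Y$ the two mixed commutators cancel:
\begin{equation}
[\ell(X)^\dagger,\ell'(Y)]=(\Tr XY)\proj{\Omega}=-[\ell(X),\ell'(Y)^\dagger].
\end{equation}
The product $\alpha^{\otimes k}(M)\beta^{\otimes k}({\rm H})$ is therefore positive. With ${\rm F}$ the swap operator,
\begin{equation}
\bra{\Omega}\alpha(X)\beta(Y)\ket{\Omega}=4\Tr[(\one-t{\rm F})(X\otimes Y)],
\qquad t=\frac14\sqrt{\frac{\delta}{(2+\delta)(2d+1)}} .
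\end{equation}
Let $\rho_t$ be the Werner state proportional to $\one-t{\rm F}$. The expectation of the product in $\Omega^{\otimes k}$ gives $\Tr[{\rm H}\,\Lambda_{\rho_t}^{\otimes k}(M)]\geq0$ for all such $M$ and ${\rm H}$. By Lemma~\ref{lemwit}, $\rho_t$ is annihilating.

A Werner state is entangled when its parameter exceeds $1/d$ \cite{werner}. Since $\delta$ does not depend on $d$, we can choose $d$ with $t>2/d$. Then $\rho_t$ and $\rho_{t/2}$ are both entangled, and (b) fails.

Finally, $\rho_{t/2}$ arises from $\rho_t$ by a partially depolarizing channel on Bob's side. This channel maps all states into a compact set of full-rank states, and hence into the convex hull of a finite number $N$ of states. After any outcome of Alice on $\rho_{t/2}^{\otimes n}$, Bob's state is thus a mixture of $N^n$ fixed product states. Alice samples her outcome and a term of this mixture, and sends the label of the term. Bob answers as that product state would. So $C_r(\rho_{t/2}^{\otimes n})\leq\lceil n\log_2N\rceil$, and (c) fails. $\Box$

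\section{Conclusion}

Many-copy Bell violations extend beyond distillable states, to every state that fails the realignment test after local filtering. For the remaining states we have a reduction rather than a complete answer. If all tensor-stable positive maps are trivial, the separability criterion of Ref.~\cite{terhal} holds on many copies with no restriction on the hidden variables, and it survives any fixed amount of one-way communication per copy. If not, a fixed amount of communication per copy simulates some entangled state.

Two questions are left open. One is which of these alternatives holds. The other is whether, in the second, the communication can be reduced to zero for some entangled state. Any construction of such a state would also produce a nontrivial tensor-stable positive map.

\end{document}
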